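\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\pa{\partial}
\def\var{\varepsilon}
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[A short proof of the Landau entropy dissipation estimate]
{A short proof of the entropy dissipation estimate\\ for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Desvillettes' theorem, according to which the
entropy dissipation of the Landau operator controls a weighted $H^1$ norm
of $\sqrt f$. Multiplying $f$ by a Maxwellian turns a classical identity
into an exact formula for $\nabla\sqrt f$. The only matrix to be inverted
in this formula is constant, and it is bounded below because Gaussians are
extremal for the entropy. The proof covers all the dimensions and cross
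sections of the original theorem, and assumes neither smoothness nor
strict positivity of $f$. In the Coulomb case, the numerical bound
originally stated for radial functions is obtained without any symmetry.
\end{abstract}

\keywords{Landau equation, entropy dissipation, Fisher information,
Coulomb interaction}

\maketitle

\section{Introduction and main result}\label{intro}

\subsection{The Landau operator and its entropy dissipation}

Let $N\ge2$, let $\psi\ge0$ be a function on $]0,+\infty[$, and let
$\Pi(z)=\mathrm{Id}-|z|^{-2}\,z\otimes z$. Collisions in a plasma with
velocity distribution $f\ge 0$ are modeled by the Landau operator
$$
Q(f,f)(v)=\nabla\cdot\int_{\R^N}\psi(|v-w|)\,\Pi(v-w)\,
\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\,dw .
$$
The physical case, called the Coulomb case, is $N=3$, $\psi(r)=1/r$. Along
the equation $\pa_tf=Q(f,f)$, the entropy $\int f\ln f$ formally decreases
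at the rate
\begin{equation}\label{defD}
D_\psi(f)=2\iint_{\R^N\times\R^N}\psi(|v-w|)\,
\Big|\Pi(v-w)\,(\nabla_v-\nabla_w)\sqrt{f(v)f(w)}\Big|^2\,dv\,dw .
\end{equation}
As in \cite{D15} (cf.\ also \cite{V98}), we take (\ref{defD}) as the
definition of $D_\psi(f)$. Derivatives are understood in the sense of
distributions, and $D_\psi(f)=+\infty$ if the expression between the bars
is not a locally square integrable function.

We write $\la v\ra=(1+|v|^2)^{1/2}$, and $f\in L^1_2$ means
$\la v\ra^2f\in L^1$. For a scalar function $g$, we write
$(g\otimes g)(v,w)=g(v)\,g(w)$.

\subsection{Existing proofs, and the result in the Coulomb case}

Desvillettes showed in \cite[Theorems 1 and 3]{D15} that $1+D_\psi(f)$
controls a weighted Fisher information of $f$. He deduced that the
H-solutions of \cite{V98} are weak solutions in the usual sense, and that
they propagate moments. We know of two ways of proving his estimate.
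\smallskip

The first one goes back to Desvillettes and Villani \cite{DV2}. One
recovers $\nabla\ln f(v)$ by integrating the cross product of $v-w$ and
$\nabla\ln f(v)-\nabla\ln f(w)$ against $w\,f(w)\,dw$. This is very quick,
but for soft potentials it costs a moment of high order (of order $5$ in
the Coulomb case, cf.\ \cite{CDH}). In order to use the energy only, a
factor $e^{-\lambda|w|^2}$ is inserted in the multipliers in \cite{D15}.
This leads to a $3\times3$ system for each pair of coordinates, whose
determinant is bounded below by a level set argument and a perturbation
argument as $\lambda\to0$. Other multipliers, which still lead to such a
determinant, are used in \cite{D16}, and the dependence on the entropy is
tracked in \cite{DHW}. The short proof of \cite{D24} has no determinant,
but it concerns hard potentials and Maxwell molecules, and requires a small
dissipation.
\smallskip

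The second one is the simplest that we know of in the Coulomb case. It
appears in \cite{GGIV} and in \cite[Proposition 2.2]{GIJV}, where it is
credited to an anonymous referee (cf.\ also \cite{Ji}). One replaces
$\psi\,\Pi$ by a kernel $\tilde a$ which is smoothly cut off near the
origin, expands the square in (\ref{defD}), and integrates the cross term
by parts twice. Most of the work then lies in the weighted ellipticity
estimate $(\tilde a*f)(v)\ge c\,\la v\ra^{-3}\,\mathrm{Id}$. For this, one
shows that $f$ is bounded below on a substantial part of some ball
\cite{S17}, estimates the intersection of this ball with cones whose vertex
and aperture depend on $v$, and accounts for the region which was cut off
(cf.\ \cite[Lemma 2.1]{GIJV} and \cite[Section 2]{Ji}).
\smallskip

The proof below uses no cutoff of the kernel, no ellipticity estimate for
$\tilde a * f$, no level sets and no parameter to be chosen small. It
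consists in applying the identity of \cite{DV2}, unchanged, to the product
of $f$ by a Maxwellian. Its ingredients are one integration by parts, the
entropy inequality for Gaussians, and the Cauchy--Schwarz inequality. In
the Coulomb case, it gives the following statement.

\begin{Thm}\label{coulomb}
Let $N=3$ and $\psi(r)=1/r$. Let $f\in L^1_2(\R^3)$ be nonnegative, with
$\int f\,|\ln f|\,dv\le\bar H$. Then
$$
\int_{\R^3}|\nabla\sqrt f|^2\,\la v\ra^{-3}\,dv\le C\,(1+D_\psi(f)),
$$
where $C$ is an explicit function of $\int f\,dv$, $\int f\,|v|^2\,dv$ and
$\bar H$. When $\int f\,dv=1$ and $\int f\,|v|^2\,dv=3$,
\begin{equation}\label{num}
\int_{\R^3}|\nabla\sqrt f|^2\,\la v\ra^{-3}\,dv
\le 2.1\cdot10^5\;e^{4\bar H}\,\big(2+25\,D_\psi(f)\big).
\end{equation}
\end{Thm}

This contains both parts of \cite[Theorem 1]{D15}. Indeed, the numerical
bound given there, for radially symmetric $f$ only, is
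$C_0\,e^{16\bar H/3}\,(2+\frac{128}3D_\psi(f))$, with
$C_0=108\cdot13^{3/2}\,(16\pi/3)^{4/3}>2.1\cdot10^5$.

\subsection{Plan of the paper}

The general theorem is stated in subsection \ref{sub1}, where we also
indicate the origin of each ingredient. Two lemmas are proven in subsection
\ref{sub2}, and both theorems are deduced from them in subsection
\ref{sub3}. No result from the references is needed in the proofs.

\section{The (weighted) Fisher information is bounded by the dissipation}

\subsection{The result for general dimensions and cross sections}
\label{sub1}

The following statement is \cite[Theorem 3]{D15}.

\begin{Thm}\label{general}
Let $N\ge2$, and assume that, for some $K>0$ and $\gamma\le0$,
$$
\forall r>0,\qquad \psi(r)\ge K\,\min(1,r^{\gamma+2}).
$$
Set $s=\max(2,-\gamma)$. Let $f\in L^1_2(\R^N)$ be nonnegative, with
$\int f\,|\ln f|\,dv\le\bar H$ and $D_\psi(f)<+\infty$. Then
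$\sqrt f\in H^1_{loc}(\R^N)$, and
$$
\int_{\R^N}|\nabla\sqrt f|^2\,\la v\ra^{-s}\,dv\le C\,(1+D_\psi(f)),
$$
where $C$ is an explicit function of $N$, $K$, $\gamma$, $\int f\,dv$,
$\int f\,|v|^2\,dv$ and $\bar H$.
\end{Thm}

We shall work with the matrix $L$ of first order operators
$$
L_{ij}=(v_i-w_i)(\pa_{v_j}-\pa_{w_j})-(v_j-w_j)(\pa_{v_i}-\pa_{w_i}).
$$
Matrices are given the Euclidean norm of their entries. Since
$\sum_{i,j}(z_iy_j-z_jy_i)^2=2\,|z|^2\,|\Pi(z)y|^2$, definition
(\ref{defD}) becomes\footnote{The singularity of $\Pi$ at $0$ is harmless:
$L$ commutes with multiplication by $\chi(|v-w|/\var)$ for smooth $\chi$
vanishing near $0$, so that if the distribution $L(g\otimes g)$ coincides
with a function of $L^2_{loc}(\R^{2N})$ on $\{v\ne w\}$, it does so on all
of $\R^{2N}$.}
\begin{equation}\label{DL}
D_\psi(f)=\iint\frac{\psi(|v-w|)}{|v-w|^2}\,|L(g\otimes g)|^2\,dv\,dw,
\qquad g=\sqrt f .
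\end{equation}
In the orthonormal coordinates $x=(v-w)/\sqrt2$, $y=(v+w)/\sqrt2$, one has
$L_{ij}=2\,(x_i\pa_{x_j}-x_j\pa_{x_i})$, which generates rotations of
$\R^{2N}$. If $m(v)=c\,e^{-\lambda|v|^2}$ with $c,\lambda>0$, then
$m\otimes m$ is a radial function on $\R^{2N}$. Therefore
\begin{equation}\label{comm}
L\ \text{ commutes with multiplication by, and convolution with, }\
m\otimes m .
\end{equation}

{\bf Remarks}: Each ingredient of the proof is known. Formula (\ref{DL})
and the Gaussian weight are taken from \cite{D15}. For smooth positive
functions, Lemma~\ref{lem1} below is the identity of \cite{DV2}; it is
written out in \cite[Section 3]{CDH} and \cite[Section 2]{D24}. The
interpretation of the $L_{ij}$ as rotations is central in \cite{GS}, and
Gaussian mollifiers are combined with this cross product structure in
\cite{DH}. Lemma~\ref{lem2} rests on an inequality of Shannon \cite{Sh}.

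To our knowledge, what is new is the way in which they are combined. Thanks
to (\ref{comm}), the Gaussian can be made a part of the unknown, instead of
being a part of the multiplier. We then center the multiplier at the mean
velocity of this new unknown, and the $3\times3$ systems of \cite{D15}
never appear.

\subsection{An identity and an inequality for the inertia tensor}
\label{sub2}

To a probability density $F\in L^1_2(\R^N)$, we associate its mean, its
covariance matrix and its inertia tensor:
\begin{equation}\label{uTA}
u=\int w\,F(w)\,dw,\quad T_{ij}=\int(w_i-u_i)(w_j-u_j)\,F(w)\,dw,\quad
A=(\tr T)\,\mathrm{Id}-T .
\end{equation}

\begin{Lem}\label{lem1}
Let $F\in L^1_2(\R^N)$ be a probability density, and $h=\sqrt F$. If
$L(h\otimes h)\in L^2(\R^{2N})$, then, in the sense of distributions,
\begin{equation}\label{id}
A\,\nabla h(v)+\frac{N-1}2\,(v-u)\,h(v)
=\int_{\R^N}L(h\otimes h)(v,w)\,(w-u)\,h(w)\,dw .
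\end{equation}
\end{Lem}

{\bf Proof of Lemma \ref{lem1}}: Assume first that $h$ is smooth and
$\la v\ra\nabla h\in L^2$. For $i\ne j$,
\begin{align*}
h(w)\,L_{ij}(h\otimes h)
={}&F(w)\,\big[(v_i-w_i)\,\pa_jh(v)-(v_j-w_j)\,\pa_ih(v)\big]\\
&-\tfrac12\,h(v)\,\big[(v_i-w_i)\,\pa_jF(w)-(v_j-w_j)\,\pa_iF(w)\big].
\end{align*}
Multiply by $w_j-u_j$ and integrate in $w$. In the first line, use
$\int(w_j-u_j)(v_k-w_k)\,F\,dw=-T_{jk}$. In the second one, integrate by
parts. This gives
$$
\int L_{ij}(h\otimes h)\,(w_j-u_j)\,h(w)\,dw
=T_{jj}\,\pa_ih(v)-T_{ij}\,\pa_jh(v)+\tfrac12\,(v_i-u_i)\,h(v).
$$
Since $L_{ii}=0$, the sum over $j\ne i$ is the $i$-th component of
(\ref{id}).
\smallskip

In general, apply this to $h_\var=c_\var\,G_\var*h$, where $G_\var$ is the
heat kernel at time $\var$, and $c_\var\to1$ is such that
$\int h_\var^2=1$. As $\var\to0$, we have $\la v\ra h_\var\to\la v\ra h$ in
$L^2$ and, by (\ref{comm}),
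$$
L(h_\var\otimes h_\var)=c_\var^2\,(G_\var\otimes G_\var)*L(h\otimes h)
\longrightarrow L(h\otimes h)\quad\text{in }L^2(\R^{2N}).
$$
Hence the moments (\ref{uTA}) converge, the right-hand side of (\ref{id})
converges in $L^2$, and (\ref{id}) passes to the limit. $\square$

\begin{Lem}\label{lem2}
Let $F$ be a probability density on $\R^N$ such that
$\int F\,|w|^2\,dw\le E$ and $\int F\ln F\,dw\le S$. Then
$$
A\ge(N-1)\,\big[(2\pi e)^N\,E\,e^{2S}\big]^{-\frac1{N-1}}\;\mathrm{Id}.
$$
\end{Lem}

{\bf Proof of Lemma \ref{lem2}}: Hyperplanes have measure zero, so the
eigenvalues $t_1,\dots,t_N$ of $T$ are positive. Let $G$ be the Gaussian
density with mean $u$ and covariance $T$. Integrating the inequality
$F\ln F\ge F\ln G+F-G$, we get
$$
S\ge\int F\ln G\,dw=-\tfrac12\ln\big((2\pi e)^N\det T\big).
$$
By the arithmetic-geometric mean inequality and the bound
$t_i\le\tr T\le E$, the eigenvalues $\sum_{j\ne i}t_j$ of $A$ are at least
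$(N-1)\,(\det T/E)^{1/(N-1)}$. The lemma follows. $\square$

\subsection{Proof of the theorems}\label{sub3}
\mbox{}\smallskip

{\bf Proof of Theorem \ref{general}}: We may assume that
$\rho=\int f\,dv>0$, and we set $\theta=\rho^{-1}\int f\,|v|^2\,dv$. Define
$$
Z=\int f\,e^{-\frac{|v|^2}{2\theta}}\,dv,\qquad
m(v)=Z^{-1/2}\,e^{-\frac{|v|^2}{4\theta}},\qquad g=\sqrt f,\qquad h=m\,g .
$$
We shall apply the two lemmas to the probability density $F=h^2=m^2f$.
\smallskip

Since $e^{-x}\ge1-x$, we have $Z\ge\rho/2$, so that $F\le2f/\rho$.
Lemma~\ref{lem2} therefore applies with $E=2\theta$ and
$S=\ln(2/\rho)+2\bar H/\rho$. We obtain
\begin{equation}\label{alpha}
|u|^2+\tr T\le2\theta,\qquad A\ge\alpha\,\mathrm{Id},\qquad
\alpha=(N-1)\Big[\frac{8\,(2\pi e)^N\,\theta}{\rho^2}\,
e^{4\bar H/\rho}\Big]^{-\frac1{N-1}} .
\end{equation}

Next, $|v-w|\le\la v\ra\la w\ra$, so that the assumption on $\psi$ gives
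$\psi(|v-w|)\,|v-w|^{-2}\ge K\,\la v\ra^{-s}\la w\ra^{-s}$. By (\ref{DL}),
\begin{equation}\label{B}
\iint\la v\ra^{-s}\,m(w)^2\,|L(g\otimes g)|^2\,dv\,dw\le B\,D_\psi(f),
\qquad B=\frac2{K\rho}\,\sup_w\,\la w\ra^s\,e^{-\frac{|w|^2}{2\theta}} .
\end{equation}
By (\ref{comm}), $L(h\otimes h)=m(v)\,m(w)\,L(g\otimes g)$, and this
function lies in $L^2$ thanks to (\ref{B}). So Lemma~\ref{lem1} applies.
Dividing (\ref{id}) by $m(v)$, we get the exact formula
\begin{equation}\label{formula}
\nabla g=\frac{v}{2\theta}\,g+A^{-1}\Big(J-\frac{N-1}2\,(v-u)\,g\Big),
\end{equation}
where
$$
J(v)=\int m(w)\,L(g\otimes g)(v,w)\,(w-u)\,h(w)\,dw .
$$

Let $\|\cdot\|$ be the norm of $L^2(\la v\ra^{-s}dv)$. The Cauchy--Schwarz
inequality in $w$ and (\ref{B}) give
$\|J\|^2\le(\tr T)\,B\,D_\psi(f)$. Since $s\ge2$, we also have
$\|v\,g\|^2\le\rho$ and $\|(v-u)\,g\|^2\le\la u\ra^2\rho$. Using
(\ref{alpha}) in (\ref{formula}), we conclude that
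\begin{equation}\label{final}
\|\nabla\sqrt f\|\le\frac{\sqrt\rho}{2\theta}+\frac1\alpha
\left(\frac{N-1}2\sqrt{\rho\,(1+2\theta)}
+\sqrt{2\theta\,B\,D_\psi(f)}\right).
\end{equation}
Squaring this inequality proves the theorem. $\square$
\medskip

{\bf Proof of Theorem \ref{coulomb}}: The first estimate is
Theorem~\ref{general} with $N=3$, $K=1$ and $\gamma=-3$. If $\rho=1$ and
$\theta=3$, the supremum in (\ref{B}) is reached for $|w|^2=8$, and
$$
B=54\,e^{-4/3}\le14.24,\qquad
\alpha^{-1}=\sqrt{6\,(2\pi e)^3}\;e^{2\bar H}\le173\,e^{2\bar H}.
$$
Since $\bar H\ge0$, estimate (\ref{final}) yields
$$
\|\nabla\sqrt f\|\le\frac16+173\,e^{2\bar H}
\Big(\sqrt7+\sqrt{85.44\,D_\psi(f)}\Big)
\le e^{2\bar H}\Big(458+1600\sqrt{D_\psi(f)}\Big).
$$
Then (\ref{num}) follows from $(a+b)^2\le2a^2+2b^2$. $\square$

\section{Concluding remarks}

The whole estimate is read from formula (\ref{formula}), and each
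assumption is used once. The entropy bound only serves to invert $A$ in
(\ref{alpha}), where the positive part of $f\ln f$ would be enough. The
lower bound on $\psi$ only serves to get (\ref{B}). The regularity of
$\sqrt f$ is a consequence of (\ref{formula}), so that the proof applies
directly, at almost every time, to any solution with integrable entropy
dissipation. We have not tried to optimize the constant in (\ref{num}), nor
its growth with respect to $\bar H$.

\end{document}
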